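\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{Exact Counting Statistics of Superdiffusion in Quasi-Particle Dephasing Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Free fermions become superdiffusive when the dephased quasi-particle has nodes in momentum space. Starting from the lattice Lindblad equation, we obtain the full large-deviation statistics of the charge that crosses a bond. For any finite-range chain with nodal dynamical exponent $1<z<2$, the cumulant generating function grows as $-\mathcal C\,t^{1/z}\,\mathrm{Li}_{2-1/z}(-\omega)$. Here $\omega$ combines the counting field with the initial densities, and $\mathcal C$ is given in closed form. The same law holds for individual noise realizations. The proof uses no kinetic approximation and no Bethe ansatz: the fluctuations obey a nonlocal Hamilton--Jacobi equation, which turns out to be integrable.
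\end{abstract}
\maketitle

\textit{Introduction.---}
The distribution of transported charge characterizes a nonequilibrium system far more sharply than its mean does. In the diffusive case it is known exactly for the symmetric exclusion process \cite{DG} and for the tight-binding chain with onsite dephasing \cite{IFS}. Both solutions rest on the Bethe ansatz. Related work on noisy fermions treats typicality, random-matrix solutions and emergent integrability \cite{Albert,McC,BPS,emergent}.

Wang, Fang and Ren \cite{WFR} found that dephasing a local orbital, in place of a single site, can produce superdiffusion. They read off the exponent $z$ from a coarse-grained Wigner equation, in which modes near a node of the orbital perform a L\'evy walk. \v{Z}nidari\v{c} confirmed the exponents numerically \cite{Zni}, and the mechanism has since been carried over to disorder, interactions and higher dimensions \cite{imp,int,topo}. For classical kinetic equations with degenerate scattering rates, stable limit laws are theorems \cite{JKO,MMM}. These results concern mean transport. To our knowledge, the counting statistics of nodal superdiffusion has not been determined.

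Here we determine it, together with the mean transport, for the exact lattice dynamics in one dimension:
\begin{enumerate}
\item A domain wall melts into the tail of an explicit $z$-stable law. This proves the one-dimensional superdiffusive exponents of Ref.~\cite{WFR} and supplies their amplitudes and scaling functions.
\item The transmission eigenvalues of a noise realization have a deterministic limiting density, whose shape depends only on $z$.
\item The transferred charge obeys a large-deviation principle with a polylogarithmic generating function, for arbitrary densities on the two sides.
\end{enumerate}

\textit{Dephasing models.---}
We consider
\begin{equation}\label{lind}
\partial_t\hat\rho=-i[\hat H,\hat\rho]-\frac\gamma2\sum_{y}[\hat d_y^\dagger\hat d_y,[\hat d_y^\dagger\hat d_y,\hat\rho]]
\end{equation}
with any $\gamma>0$. The hopping Hamiltonian has dispersion $\varepsilon(k)$ and velocity $v=\varepsilon'$. The operator $\hat d_y^\dagger$ creates the orbital $|d_y\rangle=d(\hat k)|y\rangle$. Both $\varepsilon$ and $d$ are trigonometric polynomials, and $\varepsilon$ has no period shorter than $2\pi$. We put $w=|d|^2$ and normalize $\int w\,dk/2\pi=1$.

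Near a node $k_j$ of $d$, write
\[
\gamma w\simeq\alpha_j(k-k_j)^{2n_j},\qquad v\simeq\beta_j(k-k_j)^{m_j},
\]
with $\alpha_j,\beta_j\neq0$. Call the node \emph{active} if $m_j<n_j$, and assume that there is an active node. Set
\begin{equation}
z=\min_{j\ \rm active}\frac{2n_j+1}{2n_j-m_j}\in(1,2),\qquad \ell=t^{1/z}.
\end{equation}
Active nodes that attain the minimum are \emph{dominant}, and $\sum'_j$ runs over them. Let $S_s$ be the stable process with $\E e^{ipS_s}=e^{-s\Psi(p)}$, where (principal branch)
\begin{equation}\label{Psi}
\Psi(p)={\sum_j}'\sum_\pm\frac{\alpha_j\left[-i(\pm1)^{m_j}\beta_jp/\alpha_j\right]^z}{2(2n_j-m_j)\sin\pi z}.
\end{equation}
Define $\rho_s(x)=\mathbb P(S_s>x)$ and
\begin{equation}\label{C}
\mathcal C=\E\max(S_1,0)=\frac{\Gamma(1-1/z)}{\pi}\re\left[\Psi(1)^{1/z}\right].
\end{equation}

\textit{Counting statistics.---}
Initially the sites $x\le0$ and $x\ge1$ are filled independently with densities $\rho_L$ and $\rho_R$. Let $Q_t$ be the change of the right charge between measurements at times $0$ and $t$.

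Equation~\eqref{lind} is the average of a free evolution in white noise, with one-body propagator
\[
dU_\tau=-i\Big[\varepsilon(\hat k)\,d\tau+\sqrt\gamma\sum_yP_y\circ dB_y\Big]U_\tau .
\]
Here $P_y=|d_y\rangle\langle d_y|$ and the $B_y$ are independent Brownian motions. Let $\Pi_{L}$ and $\Pi_R$ project on the two half-lines. Put $\Pi_\tau=U_\tau\Pi_LU_\tau^\dagger$ and $T=\Pi_t\Pi_R\Pi_t$. The eigenvalues $T_i$ of $T$ are the transmission probabilities.

On a finite chain, the cosine--sine decomposition reduces $U_t$ to independent two-mode rotations, up to unitaries acting within each half. Those unitaries change neither the initial state nor the right charge. In the infinite-volume limit this gives the Levitov--Lesovik form \cite{LL}
\begin{gather}
\langle e^{\theta Q_t}\rangle=\E\det(1+\omega T),\label{LL}\\
\omega=\rho_L(1-\rho_R)(e^\theta-1)+\rho_R(1-\rho_L)(e^{-\theta}-1).\nonumber
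\end{gather}
Note that $\omega>-1$ for real $\theta$. We say that a random quantity converges \emph{superexponentially} if, for all $\eta,M>0$, it deviates from its limit by more than $\eta$ with probability below $e^{-M\ell}$ once $t$ is large.

\medskip\noindent\textbf{Theorem.} \emph{As $t\to\infty$:}

\emph{(i) For continuous, compactly supported $f$, superexponentially,}
\[
\ell^{-1}\sum_xf(x/\ell)\langle x|\Pi_t|x\rangle\to\int f\rho_1\,dx .
\]

\emph{(ii) For every integer $n\ge1$, superexponentially,}
\begin{equation}\label{mom}
\ell^{-1}\tr T^n\to\mathcal C\,n^{1/z-1}.
\end{equation}

\emph{(iii) For all $\rho_L,\rho_R\in[0,1]$ and real $\theta$, we have $\langle Q_t\rangle/\ell\to(\rho_L-\rho_R)\,\mathcal C$ and}
\begin{equation}\label{main}
\begin{aligned}
\frac{\log\langle e^{\theta Q_t}\rangle}{\ell}&\to-\mathcal C\,\mathrm{Li}_{2-1/z}(-\omega)\\
&=\frac{\mathcal C}{\Gamma(1-1/z)}\int_0^\infty\frac{\log(1+\omega e^{-u})}{u^{1/z}}\,du .
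\end{aligned}
\end{equation}

Setting $z=2$ in Eq.~\eqref{main} returns the diffusive formula of Refs.~\cite{DG,IFS}. The next two sections describe the proof, which is given in full in the Supplemental Material.

\textit{Hamilton--Jacobi dynamics.---}
We couple a source $b(x/\ell)$ to the density and define
\begin{equation}
\Phi^t_s[b]=\ell^{-1}\log\det(1+b\,\Pi_{st}),\qquad 0\le s\le1 .
\end{equation}
A mode at $k=k_j+\kappa\,t^{-1/(2n_j+1)}$ has signed inverse mean free path $\lambda_j(\kappa)=\alpha_j\kappa^{2n_j-m_j}/\beta_j$, in units of $1/\ell$. The flux of such modes defines a signed measure $\nu$ by
\[
\int h\,d\nu={\sum_j}'\int\frac{d\kappa}{2\pi}\,\beta_j\kappa^{m_j}\,h(\lambda_j(\kappa)).
\]
We prove that limit points $\Phi_s$, with gradient $G_s[b]=\delta\Phi_s/\delta b$, satisfy
\begin{gather}
\partial_s\Phi_s[b]=\cH(b,G_s[b]),\label{HJ}\\
\cH(b,r)=\int d\nu(\lambda)\int dx\;r\,(\lambda c_\lambda-b').\nonumber
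\end{gather}
Here $c_\lambda$ is the small decaying solution of
\begin{equation}\label{ric}
c'=\lambda(c+rc^2)-b'.
\end{equation}
The term $rc^2$ carries the Pauli correlations that a one-body Wigner equation cannot see. The derivation uses perturbed test functions \cite{FK} and a superexponential local-equilibrium estimate in the spirit of Ref.~\cite{KOV}. What makes it work is that the modes carrying the current form a vanishing fraction of all modes.

\textit{L\'evy walk and integrability.---}
Intuitively, a nodal mode sweeps through the bulk and exchanges its occupation with it at random points. Such a sweep resembles one row of the symmetric stochastic six-vertex model \cite{BCG}, whose rows commute for different $\lambda$. This suggests a Lax structure. For $\mu=ip$ with real $p\ne0$, consider
\begin{equation}\label{lax}
\psi_1'=\mu(r\psi_2-\psi_1),\qquad\psi_2'=b'\psi_1,
\end{equation}
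with $\psi(-\infty)=(1,1)$, and let $W(b,r)=\lim_{x\to\infty}e^{\mu x}\psi_1$. We show that
\begin{equation}\label{ward}
W(b,G_s[b])=e^{-s\Psi(p)}
\end{equation}
for every small source $b$. For a step of height $\omega$, this identity becomes a Wiener--Hopf factorization of $1+\omega e^{-\Psi(p)}$. Its solution is Spitzer's \cite{Spi}:
\[
\lim\ell^{-1}\tr T^n=\frac1n\,\E\max(S_n,0).
\]
Self-similarity of $S$ then gives Eq.~\eqref{mom}. Inverse scattering \cite{KLD,BSM,MMS} and Wiener--Hopf equations \cite{Gra} were used earlier for diffusive fluctuation problems, and we borrow both ideas.

\textit{Amplitudes and fluctuations.---}
The model of Ref.~\cite{WFR} has $\varepsilon=2\cos k$ and $d=(2\cos k-a)/\sqrt{2+a^2}$. Equation~\eqref{Psi} gives $\Psi=\mathcal D|p|^z$, with
\begin{align*}
|a|<2:&\quad z=\tfrac32,\quad\mathcal D=(4-a^2)^{1/4}\sqrt{(2+a^2)/2\gamma},\\
|a|=2:&\quad z=\tfrac53,\quad\mathcal D=\tfrac23\,(12/\gamma)^{2/3}.
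\end{align*}
In both cases $\mathcal C=\Gamma(1-1/z)\mathcal D^{1/z}/\pi$. A single node with nonzero velocity gives a totally skewed law instead. The skewness enters Eq.~\eqref{main} only through $\mathcal C$.

For the domain wall $\rho_L=1$, $\rho_R=0$ and fixed noise, $Q_t$ is a sum of independent Bernoulli variables with means $T_i$. Equation~\eqref{mom} therefore fixes all its cumulants to leading order. In particular, the Fano factor tends to
\begin{equation}
1-2^{1/z-1},
\end{equation}
which is about $0.206$ for $z=3/2$ and $0.242$ for $z=5/3$. The diffusive value is $0.293$.

By the G\"artner--Ellis theorem, $Q_t/\ell$ obeys a large-deviation principle at speed $\ell$. Its rate function $I$ is the Legendre transform of Eq.~\eqref{main}. Since $-\mathrm{Li}_\sigma(-e^\theta)\sim\theta^\sigma/\Gamma(\sigma+1)$ at large $\theta$, the domain wall has
\begin{equation}
I(x)\asymp x^{(2z-1)/(z-1)},\qquad x\to\infty .
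\end{equation}
The cubic tail of diffusion \cite{DG} thus becomes quartic at $z=3/2$.

\textit{Conclusion.---}
In nodal dephasing chains, the exponent $z$ and one amplitude determine the large deviations of the transferred charge. The theorem has three limits. It is one-dimensional, it requires $z<2$, and it gives no rate of convergence. Also, for noise-averaged cumulants beyond the mean, we have not shown that $\theta$ derivatives commute with the limit in Eq.~\eqref{main}. Whether nodal interactions \cite{int} lead to a similar solvable structure is open.

\onecolumngrid
\newpage
\begin{center}\large\textbf{Supplemental Material}\end{center}

Momentum integrals are taken with $dk/2\pi$. A function $f(x)$ acts as multiplication by $f(x/\ell)$, and $g(k)$ acts as $g(\hat k)$. We write $\|\cdot\|_{\rm tr}$ and $\|\cdot\|_\HS$ for the trace and Hilbert--Schmidt norms, $\re A=(A+A^\dagger)/2$, and $\Theta=1_{x<0}$. The averaged dynamics is $\E\,U_\tau^\dagger AU_\tau=e^{\tau L}A$, where
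\[
LA=i[\varepsilon,A]-\frac\gamma2\sum_y[P_y,[P_y,A]]=i[\varepsilon,A]-\frac\gamma2\{w,A\}+\gamma\sum_y\langle d_y|A|d_y\rangle P_y .
\]
Since $L$ has finite range, $\E\tr\Pi_R\Pi_\tau<\infty$. For step-like $A$, $\det(1+A\Pi_\tau)$ means $\det(1+\Pi_\tau A\Pi_\tau)$. It\^o's formula for it follows by truncating $A$ far to the right at fixed $t$.

\section{1. Averaged One-Body Dynamics}

Let $\Delta=\varepsilon(k+\frac p2)-\varepsilon(k-\frac p2)$, $\bar w=\frac12[w(k+\frac p2)+w(k-\frac p2)]$ and $\phi_p=d(k+\frac p2)\overline{d(k-\frac p2)}$. On operators $e^{ip\hat x/2}g\,e^{ip\hat x/2}$, the generator $L$ acts as
\[
L_pg=-\Lambda g+\gamma\phi_p\langle\phi_p,g\rangle,\qquad\Lambda=\gamma\bar w-i\Delta .
\]
(Ref.~\cite{Cha} uses such momentum blocks for a related model.) Because $|\phi_p|\le\bar w$ and $\int\bar w=1$, the semigroup $e^{\tau L_p}$ is a contraction on $L^2(dk/2\pi)$.

\medskip\noindent\textbf{Lemma 1.} \emph{For $g=1$ and for $g=\phi_p$, we have $\sup_{|p|\le\pi}\|e^{\tau L_p}g-e^{-\tau\Psi(p)}\|_2\to0$ as $\tau\to\infty$.}

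\medskip\noindent\emph{Proof.} The function $g_p=\gamma\phi_p/\Lambda$ satisfies $|g_p|\le1$ and tends to $1$ almost everywhere as $p\to0$. It obeys $L_pg_p=-\tilde\Psi\phi_p$, where
\[
\tilde\Psi=\gamma-\gamma^2\int\frac{|\phi_p|^2}{\Lambda}=\int\frac{\Delta^2}{\gamma\bar w-i\Delta}+O(p^2).
\]
Here we used $\bar w^2-|\phi_p|^2=O(p^2\bar w)$ and $\int\Delta=0$. Near a node, $\bar w\asymp(|k-k_j|+|p|)^{2n_j}$ and $|\Delta|\lesssim|p|(|k-k_j|+|p|)^{m_j}$. Everything except the active nodes therefore contributes $O(p^2)$. At an active node we rescale $k-k_j$ by $|p|^{1/(2n_j-m_j)}$. The rescaled integrand is dominated by a multiple of $(1+|\kappa|)^{2m_j-2n_j}$. Hence $\tilde\Psi=\Psi+o(|p|^z)$, with
\begin{equation}\label{Psinu}
\Psi(p)=\int\frac{p^2\,d\nu(\lambda)}{\lambda-ip}.
\end{equation}
Euler's beta integral turns this into Eq.~\eqref{Psi}, and $\re\Psi\asymp|p|^z$.

The operator $L_0$ is self-adjoint and nonpositive, and its kernel consists of the constants. Given $\eta>0$, we can thus choose $h$ with $\|L_0h-(w-1)\|_2<\eta$. For small $p$, the function $\tilde g=g_p+\tilde\Psi h=1+o(1)$ satisfies $\|(L_p+\tilde\Psi)\tilde g\|_2\le2\eta|\tilde\Psi|$. Duhamel's formula gives $\|e^{\tau L_p}\tilde g-e^{-\tau\tilde\Psi}\tilde g\|_2\le2\eta|\tilde\Psi|/\re\tilde\Psi$ for all $\tau$. So $\sup_\tau\|e^{\tau L_p}1-e^{-\tau\Psi}\|_2\to0$ as $p\to0$. The case $g=\phi_p$ follows, because $e^{\tau_0L_p}\phi_p$ is close to $1$ for large $\tau_0$ and small $p$.

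Now let $p\ne0$. An eigenvector of $L_p$ or $L_p^\dagger$ with imaginary eigenvalue is annihilated by the symmetric part. It is then an eigenvector of the nonconstant analytic multiplier $\Delta$, which is impossible. The remaining imaginary spectrum lies in the finite set of values of $-\Lambda$ at zeros of $\bar w$. A bounded semigroup with countable imaginary spectrum and no imaginary eigenvalue of the adjoint tends strongly to zero \cite{ABLV}. Dini's theorem makes the decay uniform on $p_0\le|p|\le\pi$. \hfill$\square$

\section{2. Properties of the Hamiltonian}

Call a real $b$ \emph{small} if $b(-\infty)=0$, $\|b'\|_1<1/32$ and $b''\in L^1$. Let $\mathcal R=\{r:|r|\le2\}$, with the weak-$*$ topology, and let $\mathcal Y=C_0\cap L^1$. Put $\langle\lambda\rangle=1+|\lambda|$. The density of $\nu$ is $O(|\lambda|^{z-2})$, so $\int|d\nu|/\langle\lambda\rangle<\infty$.

\paragraph*{Riccati equation.} With $K=(\lambda-\partial_x)^{-1}$, Eq.~\eqref{ric} reads $c=K(b'-\lambda rc^2)$. For small $b$ and $r\in\mathcal R$, this is a contraction on $\|c\|_\infty\le1/16$. Since $1+rc\ge1/2$,
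\begin{equation}\label{cb}
|c_\lambda|\le e^{-|\lambda\,\cdot\,|/2}*|b'|,\qquad\|\lambda c_\lambda-b'\|_1\lesssim1/\langle\lambda\rangle .
\end{equation}
For the second bound at large $\lambda$, write $\lambda c-b'=Kb''-\lambda^2K(rc^2)$. It also holds in $L^\infty$ if $b''$ is bounded. Thus $\cH$ is well defined. By Arzel\`a--Ascoli, uniqueness and Eq.~\eqref{cb}, $c_\lambda\in\mathcal Y$ depends continuously on $r\in\mathcal R$. So $\cH(b,\cdot)$ is uniformly continuous on the compact set $\mathcal R$.

\paragraph*{Derivatives.} Let $E_1$ be the bounded solution of $E_1'=\lambda r-\lambda(1+2rc)E_1$. Set $E_2=c-c^2E_1$ and $E_3=1-2cE_1$. Direct differentiation gives
\begin{equation}\label{E}
E_1'=-\lambda E_1+\lambda rE_3,\qquad E_2'=\lambda E_2-b'E_3,\qquad E_3'=2b'E_1-2\lambda rE_2 .
\end{equation}
Multiplying the linearization of Eq.~\eqref{ric} by $E_1$ and integrating, we find $\delta\cH=\cH_b(\delta b)+\int\cH_r\,\delta r$, where
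\[
\cH_b(\varphi)=\int d\nu\int\varphi'(E_1-r)\,dx,\qquad\cH_r=\int d\nu\,(\lambda E_2-b').
\]
For $b\in W^{3,1}$, Eq.~\eqref{cb} shows that $\cH_r\in\mathcal Y$, continuously in $r$. The identity $E_1-r=-E_1'/\lambda-2rcE_1$, used for $|\lambda|>1$, shows that $\cH_b$ is bounded on $W^{2,1}$.

Suppose also that $r-\Theta\in L^1$. The equation for $E_1$ then gives $\|E_1-\Theta\|_1\lesssim1+1/|\lambda|$ and $\|E_1'\|_1\lesssim\langle\lambda\rangle$. Integrating by parts directly for $|\lambda|\le1$, and after the same identity for $|\lambda|>1$, we get $|\int\varphi'(E_1-r)|\lesssim\|\varphi\|_{W^{2,\infty}}/\langle\lambda\rangle$. So $\cH_b$ extends to $W^{2,\infty}$. By dominated convergence it is jointly continuous when $\varphi'$ converges pointwise, with $\varphi$ bounded in $W^{2,\infty}$, and $r$ converges weak-$*$, with $|r-\Theta|$ below a fixed integrable function.

\paragraph*{Linearization.} By Eq.~\eqref{Psinu}, $\mathcal G=\int d\nu\,(\lambda K-1)\partial_x$ is the generator of $S$. As $a\to0$, uniformly in $r$,
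\begin{equation}\label{lin}
\cH(ab,r)=a\int r\,\mathcal Gb+O(a^2),\qquad\cH_r(ab,r)=a\,\mathcal Gb+O(a^2).
\end{equation}
The second expansion holds in $\mathcal Y$ for $b\in W^{3,1}$.

\section{3. Corrected Sources}

Let $\mathcal B$ be the set of small $b$ with $b'\in C_c^\infty$. It includes smooth steps. For Hermitian $A$ with $\|A\|\le1/2$, put $G=\Pi_\tau(1+A\Pi_\tau)^{-1}$, so that $0\le G\le2$. Put $u_y=(1-P_y)A|d_y\rangle$. Since $[P_y,A]=|d_y\rangle\langle u_y|-|u_y\rangle\langle d_y|$, It\^o's formula gives $d\log\det(1+A\Pi_\tau)=\mathsf m\,d\tau+\sum_y\mathsf s_y\,dB_y$, with
\begin{equation}\label{ito}
\mathsf m=\tr(G\,LA)-\gamma\sum_y\Big[\langle d_y|G|d_y\rangle\langle u_y|G|u_y\rangle-\re\big(\langle d_y|G|u_y\rangle^2\big)\Big],\qquad|\mathsf s_y|\le2\sqrt\gamma\,|\langle d_y|G|u_y\rangle| .
\end{equation}

Let $q_j=t^{-1/(2n_j+1)}$, and fix $\varrho>0$ below every $1/(2n_j+1)$. Cut $[-X\ell,X\ell]$ into blocks $I$ of length about $t^\varrho$. Let $\mathcal V_X$ be the span of the sequences $e^{i(k_i-k_j)y}1_I(y)$, over all blocks and pairs of nodes. Its dimension is $o(\ell)$.

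\medskip\noindent\textbf{Lemma 2.} \emph{(a) If $f'\in C_c^\infty$, there is a uniformly bounded Hermitian $A_0$ with $\|A_0-f\|_{\rm tr}=o(\ell)$ and}
\[
\|LA_0\|_{\rm tr}+\sum_y\|[P_y,A_0]\|_\HS^2=O(\ell/t).
\]
\emph{(b) Given $b\in\mathcal B$ and $\eta>0$, there are $X$ and $C_\eta$ with the following property. For each smooth $r\in\mathcal R$ and large $t$, there is a Hermitian $A$ with $\|A\|\le1/2$ and $\|A-b\|_{\rm tr}=o(\ell)$ such that, for every $\Pi_\tau$,}
\[
\Big|\frac t\ell\,\mathsf m-\cH(b,r)-\frac1\ell\sum_yN_y\big[\langle d_y|G|d_y\rangle-r(y/\ell)\big]\Big|\le\eta,\qquad\frac t\ell\sum_y\mathsf s_y^2\le\eta^2 .
\]
\emph{The weights $N_y$ depend on $G$. They vanish for $|y|>X\ell$, obey $|N_y|\le C_\eta$, and lie uniformly within $o(1)$ of an element of $\mathcal V_X$.}

\medskip\noindent\emph{Proof.} Write $\approx$ for equality up to $o(\ell/t)$ in trace norm. As $z<2$, both $1/\ell$ and $t^{-1/2}$ are $o(\ell/t)$. We use $q_j^{-3/2}\le t^{1/2}$. At active nodes $\ell\,q_j^{2n_j-m_j}\ge1$, with equality at dominant nodes and divergence at the others.

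\paragraph*{Operator estimates.} For $f\in C_c^\infty$,
\begin{equation}\label{est}
\|[f,g]\|_\HS\lesssim\ell^{-1/2}\|g'\|_2,\qquad\|[f,g]\|_{\rm tr}\lesssim\|g'\|_2,\qquad\|fg\|_{\rm tr}\lesssim\ell\|g\|_1+\|g'\|_2 .
\end{equation}
The first is read off from the kernel. The second follows because the rank is $O(\ell)$. For the third, take a cutoff $\zeta(x)$ equal to $1$ on the support of $f$, write $fg=fg\zeta+[f,g](1-\zeta)$, and split $g$ into two square roots.

Put $\hat f=\sum_yf(y/\ell)P_y$. Suppose that $g$ is bounded and $\|gd\|_2=O(t^{-1/2})$. Taylor expansion of the source gives
\begin{equation}\label{Lfg}
Lb\approx\ell^{-1}b'V,\qquad L(fg)\approx\ell^{-1}f'\big(v+\tfrac{i\gamma}2w'\big)g-\gamma fwg+\gamma\Big(\int wg\Big)\hat f .
\end{equation}
The second-order remainders have $O(\ell)$ entries of size $\ell^{-2}$, multiplied by $g$. Replacing $\langle d_y|fg|d_y\rangle$ by $f(y/\ell)\int wg$ costs $O(\|gd\|_1)$ in total. The velocity is
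\[
V=-i\partial_pL_p1\big|_{p=0}=v+\gamma\Big[\operatorname{Im}(\bar dd')-w\int\operatorname{Im}(\bar dd')\Big].
\]
It satisfies $\int V=0$ and $V=v+O(w)$. In the terms of $LA$ estimated by Eq.~\eqref{est} below, the momentum factors are power laws cut off at the scales $q_j$. They obey $\|g'\|_2\lesssim\ell^{-1}+\max_jq_j^{2n_j-1/2}=O(t^{-1/2})$, so that contribution is negligible.

\paragraph*{Away from the nodes.} Let $\chi_0$ be a smooth bump, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $R\ge1$ set
\[
\chi=\sum_j\chi_0\Big(\frac{k-k_j}{Rq_j}\Big),\qquad g_0=\frac{(1-\chi)V}{\gamma w\ell},\qquad A_0=b+\re(b'g_0).
\]
Power counting at each node gives, for large $t$,
\[
\int(1-\chi)\frac{V^2}w\lesssim\frac{\ell^2}{Rt},\qquad\|g_0d\|_2^2\lesssim\frac1{Rt},\qquad\|g_0\|_\infty\lesssim\frac1R,\qquad\|g_0\|_1\to0 .
\]
Using $|v|+|w'|\lesssim|V|+\sqrt w$ and $\int V=0$ in Eq.~\eqref{Lfg}, we obtain in trace norm
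\begin{equation}\label{LA0}
LA_0=\ell^{-1}\re(b'V\chi)-\ell^{-1}\Big(\int V\chi\Big)\widehat{b'}+O\Big(\frac\ell{Rt}\Big).
\end{equation}
Each dominant node contributes $O(\ell/t)$ to $\int|V|\chi$ at fixed $R$, and every other node contributes $o(\ell/t)$. Moreover $\sum_y\|(1-P_y)A_0d_y\|^2\lesssim\ell^{-1}+\ell\|g_0d\|_2^2$. Taking $R=1$, with $f$ in place of $b$, proves (a).

\paragraph*{Near a dominant node.} We drop the index $j$. For a finite sum $\sigma=\sum_if_i(x)g_i(\kappa)$ of $C_c^\infty$ products, let $\Op\sigma=\sum_if_i\,g_i((\hat k-k_j)/q)$. Then
\begin{equation}\label{op}
\limsup\|\Op\sigma\|\le\|\sigma\|_\infty,\qquad\limsup(\ell q)^{-1}\|\Op\sigma\|_{\rm tr}\lesssim\|\sigma\|_{L^1}.
\end{equation}
The first bound holds because the factors commute asymptotically, so $\Op$ is a $*$-homomorphism in the limit. For the second, suppose $\sigma$ is supported in a small square, and let $\zeta(x)g(\kappa)$ be a cutoff equal to $1$ there. By Eq.~\eqref{est}, $\Op\sigma=\Op(\zeta g)\Op\sigma+o(\ell q)$. The product of the two Hilbert--Schmidt norms is $\lesssim\ell q\cdot\mathrm{area}\cdot\|\sigma\|_\infty$. Now sum over a fine partition of unity.

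For a real symbol $c(x,\kappa)$, define the residual
\[
Z=\beta\kappa^m\big[\chi_0(\kappa/R)\,b'+\partial_xc\big]-\alpha\kappa^{2n}(c+rc^2).
\]
For $c^*=\chi_0(\kappa/R)\,c_{\lambda(\kappa)}$, Eq.~\eqref{ric} gives $Z=\alpha\kappa^{2n}rc_\lambda^2(\chi_0-\chi_0^2)$. Thus $\|Z\|_1\lesssim\int_R^\infty\kappa^{2m-2n}d\kappa\lesssim1/R$. Cut off $c^*$ at small $|\kappa|$ and large $|x|$, mollify it, and approximate it by a finite sum of products. This yields $c$ with
\[
|c|\le\tfrac18,\qquad\operatorname{supp}c\subset\{|x|<X,\ |\kappa|\le3R\},\qquad\|Z\|_1+\|\kappa^{2n}(c-c^*)\|_1\lesssim1/R .
\]
By Eq.~\eqref{cb}, $X$ can be chosen independently of $r$. Set $A=A_0+\re\sum_j'\Op c_j$. For large $R$, Eq.~\eqref{op} gives $\|A\|\le1/2$ and $\|A-b\|_{\rm tr}=o(\ell)$.

\paragraph*{Quadratic terms.} Let $u_y^0=\sum'_jc_j(y/\ell,(\hat k-k_j)/q_j)|d_y\rangle$. The first bound in Eq.~\eqref{est}, together with Eq.~\eqref{cb}, gives
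\[
\sum_y\|u_y-u_y^0\|^2\lesssim\frac\ell{Rt},\qquad\sum_y\|u_y^0\|^2\lesssim\frac\ell t,
\]
with constants independent of $R$ and $r$. Let $g$ be the indicator of the momenta $|k-k_j|\le3Rq_j$, and let $\zeta$ be a cutoff equal to $1$ on $|x|\le2X$. Then $u_y^0=g\zeta u_y^0$ up to $O(\ell^{-\infty})$, and $\|u_y^0\|^2=O(1/t)$. Hence
\[
\sum_y|\langle d_y|G|u_y^0\rangle|^2\lesssim t^{-1}\|g\zeta\|_\HS^2=o(\ell/t).
\]
So $\sum_y|\langle d_y|G|u_y\rangle|^2\lesssim\ell/(Rt)$. This bounds $\sum_y\mathsf s_y^2$ and the last term of $\mathsf m$. In the other quadratic term, replacing $u_y$ by $u_y^0$ costs $O(R^{-1/2}\ell/t)$.

Commuting factors by Eq.~\eqref{est}, we have $\gamma\sum_yr(y/\ell)|u_y^0\rangle\langle u_y^0|\approx\sum'_j(tq_j)^{-1}\Op(\alpha_j\kappa^{2n_j}rc_j^2)$. The $w'$ term of Eq.~\eqref{Lfg} is negligible for $\Op c_j$, because $2n_j>m_j+1$. Combining this with Eq.~\eqref{LA0},
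\begin{gather*}
LA-\gamma\sum_yr(y/\ell)|u_y^0\rangle\langle u_y^0|={\sum_j}'\frac{\re\Op Z_j}{tq_j}+\frac{\hat\Omega}t+O\Big(\frac\ell{Rt}\Big),\\
\Omega(x)={\sum_j}'\int\frac{d\kappa}{2\pi}\big[\alpha_j\kappa^{2n_j}c_j-\beta_j\kappa^{m_j}\chi_0(\kappa/R)\,b'\big].
\end{gather*}
The $Z_j$ terms are $O(\ell/Rt)$ by Eq.~\eqref{op}, and $\int r\Omega=\cH(b,r)+O(1/R)$ by Eq.~\eqref{cb}. For large $R$ this proves the estimate on $\mathsf m$, with
\[
N_y=\Omega(y/\ell)-\gamma t\,\langle u_y^0|G|u_y^0\rangle .
\]
The bound on $N_y$ depends only on $R$ and $b$. Finally, $e^{ik_jy}$ times the $j$th part of $u_y^0$ changes by $O(q_jt^{-1/2})$ when $y\to y+1$. Hence $N$ is within $o(1)$ of $\mathcal V_X$. \hfill$\square$

\section{4. Local Equilibrium under Conditioning}

Fix $M$, and let $\mathcal E_t$ be noise events with $\mathbb P(\mathcal E_t)\ge e^{-M\ell}$ along a sequence $t\to\infty$. Let $\E'$ denote expectation conditioned on $\mathcal E_t$. The conditioned law has relative entropy at most $M\ell$. By F\"ollmer's theorem \cite{Fol}, under this law $dB_y=dB_y'+h_y\,d\tau$. Here the $B_y'$ are independent Brownian motions, $h$ is adapted, and
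\begin{equation}\label{cost}
\E'\int_0^t\sum_yh_y^2\,d\tau\le2M\ell .
\end{equation}
Write $G^t_s=\Pi_{st}(1+b\Pi_{st})^{-1}$.

\medskip\noindent\textbf{Lemma 3.} \emph{Fix $b\in\mathcal B$ and $X,\eta>0$. There are a finite set of smooth functions in $\mathcal R$ and a finite partition of $[0,1]$, both independent of $t$, with the following property. Some adapted process $r_s$, with values in that set and constant on the partition intervals, satisfies}
\[
\limsup_{t\to\infty}\E'\int_0^1ds\sup_{N\in\mathcal V_X,\ \|N\|_2^2\le\ell}\Big|\frac1\ell\sum_yN_y\big[\langle e_y|G^t_s|e_y\rangle-r_s(y/\ell)\big]\Big|\le\eta,
\]
\emph{both for $e_y=d_y$ and for $|e_y\rangle=|y\rangle$.}

\medskip\noindent\emph{Proof.} Fix a small $\delta$. Times $s<\delta$ contribute $O(\delta)$. For $s\ge\delta$, let $s'$ be the multiple of $\delta$ with $\delta\le s-s'<2\delta$. Put $\tau=(s-s')t$, and let $\tilde U_\sigma$ be the propagator from time $s't$ to $s't+\sigma$.

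First take $f$ and $A_0$ as in Lemma~2(a). By It\^o's formula, $\|\tilde U_\sigma^\dagger A_0\tilde U_\sigma-A_0\|_\HS^2$ has drift $O(\ell/t)$ and quadratic variation rate $O(\ell/t)$. For the latter, note that $[P_y,A_0]$ has rank at most two. With Eq.~\eqref{cost} we get $\E'\|[\tilde U_\tau,f]\|_\HS^2\lesssim\sqrt\delta\,\ell+o(\ell)$.

Let $0\le\zeta\le1$ be a cutoff equal to $1$ on $|x|\le X+1$, and set $Y=\zeta G^t_{s'}\zeta$. Apply the last bound to $f=b$ and $f=\zeta$. The resolvent identity then gives
\[
\E'\|\zeta G^t_s\zeta-\tilde U_\tau Y\tilde U_\tau^\dagger\|_\HS\lesssim\delta^{1/4}\sqrt\ell+o(\sqrt\ell).
\]

Next, for $\mathsf N=\sum_yN_y|e_y\rangle\langle e_y|$ we have the exact identity
\[
\tr(\mathsf N\,\tilde U_\tau Y\tilde U_\tau^\dagger)=\tr(Y\,e^{\tau L}\mathsf N)+\sqrt\gamma\sum_y\int_0^\tau\tr\big(i[P_y,e^{(\tau-\sigma)L}\mathsf N]\,\tilde U_\sigma Y\tilde U_\sigma^\dagger\big)\,dB_y .
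\]
The commutators have rank at most two, and $\gamma\sum_y\|[P_y,e^{\sigma L}\mathsf N]\|_\HS^2=-\partial_\sigma\|e^{\sigma L}\mathsf N\|_\HS^2$. The squared integrands therefore sum and integrate to $O(\|N\|_2^2)$ on every path.

The $dB'$ part is a linear functional on $\mathcal V_X$ with mean square norm $O(\dim\mathcal V_X)=o(\ell)$. The $h$ part has squared norm bounded by a constant times $\int\sum_yh_y^2$ over $[s't,st]$. Averaged over $s$, this is $O(\delta\ell)$ by Eq.~\eqref{cost}.

Finally, Lemma~1, Plancherel's theorem and $\|Y\|_\HS=O(\sqrt\ell)$ give
\[
\tr(Y\,e^{\tau L}\mathsf N)=\sum_yN_y\,\tilde r_s(y/\ell)+o(\sqrt\ell)\|N\|_2,\qquad\tilde r_s(x)=\ell^{-1}\sum_{x'}\pi_{s-s'}(x-x'/\ell)\,Y_{x'x'} .
\]
Here $\pi_s$ is the density of $S_s$. The function $\tilde r_s$ is known at time $s't$ and lies in $\mathcal R$ for large $t$. At fixed $\delta$, it is uniformly Lipschitz in $x$, and in $s$ between multiples of $\delta$. It can therefore be replaced by a process $r_s$ of the stated kind, with error at most $\delta$ on $|x|\le X$. The total error is $O(\delta^{1/4})$. \hfill$\square$

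\section{5. The Limit Equation}

Let $G^t_s[b](x)$ be the diagonal entry of $G^t_s$ at site $\lceil x\ell\rceil$.

\medskip\noindent\textbf{Proposition 4.} \emph{For every $b\in\mathcal B$,}
\begin{equation}\label{defect}
\E'\sup_{s\le1}\Big|\Phi^t_s[b]-\Phi^t_0[b]-\int_0^s\cH(b,G^t_\sigma[b])\,d\sigma\Big|\to0 .
\end{equation}

\noindent\emph{Proof.} Fix $\eta$ and take $X,C_\eta$ from Lemma~2(b). By uniform continuity, $\cH(b,r)$ is determined to accuracy $\eta$ by approximate values of finitely many integrals $\int fr$, with $f\in C_c^\infty$. Enlarge $X$ to cover their supports. Take $r_s$ from Lemma~3 with a much smaller tolerance.

On each partition interval, apply Eq.~\eqref{ito} with the operator $A$ built from $r_s$. Exchanging $A$ and $b$ changes the log-determinant by $o(\ell)$ and changes $G$ by $o(\sqrt\ell)$ in Hilbert--Schmidt norm. Lemma~3 with $e_y=d_y$ removes the term containing $N_y$. With $|e_y\rangle=|y\rangle$, it replaces $\cH(b,r_s)$ by $\cH(b,G^t_s[b])$. By Doob's inequality and Eq.~\eqref{cost}, the stochastic integral is $O(\eta\ell)$. Let $\eta\to0$. \hfill$\square$

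\medskip
Fix a smooth step $b_*\ge1_{x>0}$ that equals $0$ far to the left and $1$ far to the right. Choose a countable subset of $\mathcal B$ that contains the small rational multiples of $b_*$ and is dense in the small ball of $W^{2,1}$. By Proposition~4, along a subsequence we can pick \emph{one realization in each $\mathcal E_t$} such that the supremum in Eq.~\eqref{defect} tends to zero for all these $b$. From now on the argument is deterministic.

\paragraph*{Limit functional.} For compactly supported complex $b$ with $\|b\|_\infty\le1/4$, the functional $\Phi^t_s[b]$ is holomorphic and asymptotically bounded by a multiple of $\|b\|_1$. Equation~\eqref{defect} gives equicontinuity in $s$. By Arzel\`a--Ascoli and Vitali, a further subsequence converges, with all Taylor coefficients, to a holomorphic $\Phi_s$. This extends to $b\in\mathcal Y$ with $\|b\|_\infty<1/4$.

Also $G^t_s[b]\to G_s[b]=\delta\Phi_s/\delta b$ weak-$*$. The limit and its $b$ derivatives are weak-$*$ continuous in $s$, and the derivative $DG_s[b]$ is symmetric. By continuity of $\cH$, the integrated form of Eq.~\eqref{HJ} holds for all small $b\in W^{2,1}$, with $G_0[b]=\Theta/(1+b)$.

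\paragraph*{Density profile.} By Eq.~\eqref{lin}, the first order in $b$ reads $\int b\,(G_s[0]-\Theta)=\int_0^sd\sigma\int G_\sigma[0]\,\mathcal Gb$. Testing with $e^{(s-\sigma)\mathcal G}b$ gives $G_s[0]=\rho_s$.

Now apply Eq.~\eqref{defect} to $ab_*$ and let $a\downarrow0$. We have $\log\det(1+ab_*\Pi_t)=a(1+O(a))\tr(b_*\Pi_t)$ and $G_s^t[ab_*]=G^t_s[0]+O(a)$. Therefore
\begin{equation}\label{tight}
\ell^{-1}\tr(b_*\Pi_t)\to\int b_*\Theta+\int_0^1ds\int\rho_s\,\mathcal Gb_*=\int b_*\rho_1 .
\end{equation}
So no transferred charge escapes to infinity on the scale $\ell$.

\paragraph*{Tails.} We have $|G_{xx}|\lesssim\Pi_{xx}$, since $G=\Pi(1+\Pi b\Pi)^{-1}\Pi$. The identity $1+b\Pi=(1+b)[1-\frac b{1+b}(1-\Pi)]$ likewise gives $|G_{xx}-(1+b(x/\ell))^{-1}|\lesssim1-\Pi_{xx}$. In the limit, using Cauchy's estimate for the derivative,
\begin{equation}\label{tail}
\Big|G_s[b]-\frac\Theta{1+b}\Big|\lesssim|\rho_1-\Theta|,\qquad|DG_s[b]\varphi|\lesssim|\varphi|+\|\varphi\|_\infty|\rho_1-\Theta| .
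\end{equation}
We used $|\rho_s-\Theta|\le|\rho_1-\Theta|$, which follows from self-similarity. The function $\rho_1-\Theta$ is integrable because $z>1$.

\section{6. Evolution of the Scattering Amplitude}

\noindent\textbf{Proposition 5.} \emph{Equation~\eqref{ward} holds for $b$ near $0$ in $\mathcal Y$, for every real $p\ne0$ and $s\in[0,1]$.}

\medskip\noindent\emph{Proof.} Let $r-\Theta\in L^1$. On each half-line, Eq.~\eqref{lax} is an integrable perturbation of a diagonalizable constant system with eigenvalues $0$ and $-\mu$. Its solutions are thus bounded, and $W$ exists. In the variables $\psi_1$ and $\psi_2-b\psi_1$, no derivative of $b$ appears. By Eq.~\eqref{tail}, $\mathcal W_s[b]=W(b,G_s[b])$ is therefore holomorphic near $0$ in $\mathcal Y$. It is uniformly bounded there and continuous in $s$.

Take a small $b\in W^{3,1}$. Let $\tilde\psi$ solve the adjoint system $\tilde\psi_1'=\mu\tilde\psi_1-b'\tilde\psi_2$, $\tilde\psi_2'=-\mu r\tilde\psi_1$, with $\tilde\psi-(e^{\mu x},0)\to0$ at $+\infty$. Then $W=\tilde\psi_1\psi_1+\tilde\psi_2\psi_2$ at every $x$. Define
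\[
e_1=\psi_1\tilde\psi_2,\qquad e_2=\psi_2\tilde\psi_1,\qquad e_3=\psi_2\tilde\psi_2-\psi_1\tilde\psi_1 .
\]
These satisfy Eq.~\eqref{E} with $\mu$ in place of $\lambda$. Also $e_2\in W^{2,\infty}$ and $\delta W=\int(\mu e_2\,\delta r-e_1'\,\delta b)$. Using the two copies of Eq.~\eqref{E}, one checks the key identity
\begin{equation}\label{key}
\mu e_2'(E_1-r)+e_1'(\lambda E_2-b')=\partial_x\Big[\mu e_2E_1+\frac\mu2e_3+\frac{\lambda\mu}{\mu-\lambda}\Big(\frac{e_3E_3}2+e_2E_1+e_1E_2\Big)\Big].
\end{equation}
At $+\infty$ we have $(E_1,E_2,E_3)\to(0,0,1)$ and $e_3\to-W$. At $-\infty$ we have $(E_1,E_2,E_3)\to(1,0,1)$ and $e_2+e_3/2\to W/2$. Thus Eq.~\eqref{key} integrates to $\mu^2W/(\lambda-\mu)$. Integrating over $\nu$ and using Eq.~\eqref{Psinu},
\begin{equation}\label{bracket}
\cH_b(\mu e_2)-D_bW(\cH_r)=-\Psi(p)\,W .
\end{equation}

Differentiate the integrated Eq.~\eqref{HJ} in a direction $\varphi\in W^{2,1}$, and use the symmetry of $DG$:
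\[
\int\varphi\,(G_s[b]-G_{s'}[b])=\int_{s'}^sd\sigma\Big[\cH_b(\varphi)+\int\varphi\,DG_\sigma[b]\,\cH_r\Big].
\]
By Sec.~2 and Eq.~\eqref{tail}, this extends to $\varphi\in W^{2,\infty}$ by removing a cutoff. Choose $\varphi=\mu\tilde\psi_1\psi_2$, with $\tilde\psi$ computed from $G_{s'}$ and $\psi$ from $G_s$. The left side is then exactly $\mathcal W_s-\mathcal W_{s'}$. Divide by $s-s'$ and let $s'\to s$, using the continuity properties in Sec.~2 and Eq.~\eqref{tail}. With Eq.~\eqref{bracket}, we find
\[
\partial_s\mathcal W_s[b]=D\mathcal W_s[b](\cH_r)-\Psi(p)\,\mathcal W_s[b],\qquad\cH_r=\cH_r(b,G_s[b]).
\]

At $s=0$, the solution of Eq.~\eqref{lax} is $\psi=(1,1+b)$ for $x<0$, and $\psi_1=e^{-\mu x}$ for $x>0$. So $\mathcal W_0[b]=1$ for all $b$. Let $\mathcal U_s^{(n)}$ be the term of degree $n$ in the Taylor series of $e^{s\Psi}\mathcal W_s-1$. Suppose that all lower terms vanish for every $s$. By Eq.~\eqref{lin}, $\partial_s\mathcal U^{(n)}_s[b]=D\mathcal U^{(n)}_s[b](\mathcal Gb)$. Hence $\sigma\mapsto\mathcal U^{(n)}_\sigma[e^{(s-\sigma)\mathcal G}b]$ is constant, and it vanishes at $\sigma=0$. Induction on $n\ge0$ and density of $W^{3,1}$ in $\mathcal Y$ finish the proof. \hfill$\square$

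\section{7. Wiener--Hopf Factorization and Proof of the Theorem}

Choose $b_i\in C_c^\infty(0,\infty)$ that increase to $1_{x>0}$, with $\|b_i'\|_1=2$. Expand $G_1[\omega b_i]=\sum_n\omega^nG_i^{(n)}$. Along a subsequence, each coefficient has a weak-$*$ limit $G^{(n)}$. By Eq.~\eqref{tail}, $|G^{(0)}_i-\Theta|$ and $|G^{(n)}_i|$ for $n\ge1$ are dominated by multiples of $|\rho_1-\Theta|$. We treat $G=\sum_n\omega^nG^{(n)}$ as a formal power series.

Order by order in $\omega$, the solutions of Eq.~\eqref{lax} are uniformly bounded and $\psi_1$ is uniformly Lipschitz. In the limit, $\psi_2=1$ for $x<0$ and $\psi_2=1+\omega\psi_1(0)$ for $x>0$. Furthermore,
\[
\psi_1(0)=1+\mu\int_{-\infty}^0e^{\mu x}(G-1)\,dx,\qquad W=\psi_1(0)+\mu\int_0^\infty e^{\mu x}G\,\psi_2\,dx .
\]
Proposition~5 thus becomes
\begin{gather*}
1+\omega e^{-\Psi(p)}=A_+(p)A_-(p),\\
A_+=1+i\omega p\int_0^\infty e^{ipx}G\,dx,\qquad A_-=1+\omega+i\omega p\int_{-\infty}^0e^{ipx}(G-1)\,dx .
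\end{gather*}
The coefficient of $\omega^n$ in $\log A_+$ is analytic in the upper half-plane, continuous up to the real axis, and polynomially bounded. The same holds for $\log A_-$ in the lower half-plane. On the real axis the two coefficients add up to $(-1)^{n+1}\E e^{ipS_n}/n$. Therefore
\[
[\omega^n]\log A_+(p)-\frac{(-1)^{n+1}}n\,\E\big[e^{ipS_n};S_n>0\big]
\]
extends to an entire function of polynomial growth. It is bounded on the positive imaginary axis, because the $G^{(n)}$ are bounded. It is therefore constant. Differentiating at $p=0$,
\[
(-1)^{n-1}\int_0^\infty G^{(n-1)}dx=\frac1n\,\E\max(S_n,0)=\mathcal C\,n^{1/z-1}.
\]
The closed form \eqref{C} follows from $\E S_1=0$ and $\E|S_1|=\frac2\pi\int_0^\infty(1-\re e^{-\Psi(p)})\,p^{-2}dp$.

\paragraph*{Parts (i) and (ii).} By definition of $\Phi_1$, we have $\ell^{-1}\tr(b_i\Pi_t)^n\to(-1)^{n-1}\int b_iG_i^{(n-1)}$. Telescoping gives
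\[
|\tr T^n-\tr(b_i\Pi_t)^n|\le n\tr[(\Pi_R-b_i)\Pi_t].
\]
By Eq.~\eqref{tight}, the right side divided by $\ell$ tends to $n\int_0^\infty(1-b_i)\rho_1$, which vanishes as $i\to\infty$. So Eq.~\eqref{mom} holds along the chosen realizations. So does the limit in (i), since $G_1[0]=\rho_1$.

Suppose that a fixed deviation from one of these limits had probability at least $e^{-M\ell}$ along some sequence of times. Taking it as $\mathcal E_t$, we would have found realizations in $\mathcal E_t$ that converge to that limit. This is a contradiction, and (i) and (ii) follow.

\paragraph*{Part (iii).} The numbers $n^{1/z-1}$ equal $\int_0^\infty e^{-nu}u^{-1/z}du/\Gamma(1-1/z)$. For $\omega>-1$, the function $\log(1+\omega x)/x$ is a uniform limit of polynomials on $[0,1]$. By (ii), $\ell^{-1}\log\det(1+\omega T)$ therefore converges superexponentially to the right side of Eq.~\eqref{main}.

It remains to control the exceptional realizations. With $A_0$ from Lemma~2(a) for $f=b_*$, we have $\tr T\le\tr(A_0\Pi_t)+o(\ell)$. The latter trace is the sum of a term bounded by $O(\ell)$ and a martingale with quadratic variation $O(\ell)$. Thus $\E e^{a\tr T}\le e^{C_a\ell}$ for every $a>0$. Since $|\log\det(1+\omega T)|\le C_\omega\tr T$, the Cauchy--Schwarz inequality shows that the exceptional realizations are negligible in Eq.~\eqref{LL}. The same bound gives $\E\tr T/\ell\to\mathcal C$, and $\langle Q_t\rangle=(\rho_L-\rho_R)\,\E\tr T$. \hfill$\square$

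\end{document}
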